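# Coulomb Gap Deeper Than Any Power in One-Dimensional Spin-Polarized Electron Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spin-polarized electrons in a wire with unscreened Coulomb interaction and randomly placed impurities, in the self-consistent Hartree-Fock approximation. Numerical work on this model has suggested that the density of states vanishes as a power at the Fermi energy. We prove that it vanishes faster than any power, at every density and interaction strength, once the impurities are sufficiently weak or dilute. The mean number of levels per unit length within $\varepsilon$ of the Fermi energy is at most $\exp(-\varepsilon^{-\vartheta})$, with $\vartheta>0$. The bound holds in the thermodynamic limit, allows for arbitrarily large impurity clusters, and assumes neither crystalline order nor localization.

---

In a one-dimensional (1D) conductor, the Coulomb interaction depletes the density of states (DOS) at the Fermi energy $\mu$ in a way that depends on the disorder. For strongly localized electrons, the stability argument of Efros and Shklovskii leads to [1]

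$$g(E)\sim[\ln(E_c/|E-\mu|)]^{-1}.\tag{1}$$

For a clean wire, bosonization gives [2]

$$g(E)\sim\exp\{-{\rm const}\,[\ln(E_c/|E-\mu|)]^{3/2}\}.\tag{2}$$

Between these limits lies the quantum regime, where the localization length exceeds the electron spacing. Jeon, Choi, and Yang [3] solved the Hartree-Fock (HF) equations numerically in this regime, for up to 80 electrons, and fitted their data to

$$g(E)\propto|E-\mu|^{\alpha},\tag{3}$$

with $\alpha$ decreasing as the disorder grows. They expected Eq. (2) to take over at very weak disorder. Lee [4] later obtained Eq. (3) semiclassically for weak pinning, whereas Dutta, Fritz, and Sen [5] argued that Eq. (1) returns at the lowest energies. Rigorous HF theory gives a positive gap in each finite system, but no bound uniform in its size [6]. The localization theorems of Ref. [7] concern short-range interactions with a preexisting gap or at positive temperature.

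In this work we prove that at weak disorder the HF DOS obeys none of Eqs. (1)–(3), because it is bounded by a stretched exponential. An HF level measures the cost of adding or removing an electron with the other orbitals frozen. Its distance from $\mu$ is therefore at least the energy released when those orbitals relax.

The idea that relaxation hardens a Coulomb gap goes back to Efros and coworkers [8], and Shinaoka and Imada [9] used it to interpret HF simulations of the Anderson-Hubbard model. We combine it with a version of Overhauser's instability [10] that requires no Fermi sea, and with an induction on length scales in the manner of Fröhlich and Spencer [11].

We take the jellium model of Ref. [3] on a ring of length $L$, with the wire width and $\hbar^2/2m_e$ set to one. Writing $\langle x\rangle=(1+x^2)^{1/2}$, the interaction and the impurity potential are

$$V(x)=\nu\sum_l\big[\langle x-lL\rangle^{-1}-c_l\big],\qquad v(x)=\sum_iW_i\,\delta(x-x_i).\tag{4}$$

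The constants $c_0=0$ and $c_l=1/[(|l|+1)L]$ make the image sum converge. The $x_i$ form a Poisson process of density $n_I\le\bar n$. The strengths are independent and identically distributed, with $|W_i|\le\bar W$.

Since the Hamiltonian is invariant under time reversal, we use real orbitals. The ground state $\gamma=\sum_i|u_i\rangle\langle u_i|$ is any minimizer, over real projections of arbitrary finite rank, of

$$\mathcal E(\gamma)={\rm tr}(-\partial^2+v-\mu)\gamma+D(\rho-\rho_0)-\mathcal X(\gamma).\tag{5}$$

Here $\rho$ is the density of $\gamma$, $\rho_0$ is the background density, and

$$D(a,b)=\tfrac12\iint V(x-y)a(x)b(y),\quad D(a)=D(a,a),\quad \mathcal X(\gamma)=\tfrac12\iint V(x-y)\gamma(x,y)^2 .$$

The HF operator, measured from $\mu$, is $h=-\partial^2+v+\Phi-X$, where $\Phi=V*(\rho-\rho_0)-\mu$ and $X(x,y)=V(x-y)\gamma(x,y)$. For a variation $\delta$ with density $\rho_\delta$,

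$$\mathcal E(\gamma+\delta)-\mathcal E(\gamma)={\rm tr}\,h\delta+D(\rho_\delta)-\mathcal X(\delta).\tag{6}$$

The last two terms cancel when $\delta$ has rank one. Minimality thus implies that $\sigma=1-2\gamma$ commutes with $h$ and that $\sigma h=|h|$.

Let $\mathcal N(\varepsilon)$ be the upper limit, as $L\to\infty$, of the mean number of eigenvalues of $h$ in $[-\varepsilon,\varepsilon]$ per unit length. Double brackets denote the disorder average. Our result is the following.

*For all positive $\nu,\rho_0,\bar n,\bar W$ there are positive $w_*,\vartheta,\varepsilon_0$ such that, whenever $n_I\langle\!\langle|W_i|\rangle\!\rangle\le w_*$,*

$$\mathcal N(\varepsilon)\le\exp(-\varepsilon^{-\vartheta})\qquad(0<\varepsilon<\varepsilon_0).\tag{7}$$

The proof has five steps. Positive constants $c,C$ depend only on $\nu,\rho_0,\bar n,\bar W$, unless a subscript indicates more. Distances are measured along the ring, $L$ is large, all vectors are real, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. We put $\tau=\sum_iu_i'^2$, $\bar\rho=L^{-1}\int\rho$, and $q=\rho-\bar\rho$.

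The interaction satisfies $V\asymp\langle x\rangle^{-1}$ and $|V^{(j)}|\le C\langle x\rangle^{-1-j}$ for $j\le3$, with $V''\ge c\langle x\rangle^{-3}$ for $|x|\ge1$. Its Fourier coefficients $\hat V(k)=2\nu K_0(|k|)$ and $\hat V(0)\asymp\ln L$ are positive, so $0\le X\le V(0)$. We also use the Lieb-Thirring inequality [12], $\int\rho_\Gamma^3\le C\,{\rm tr}(1-\partial^2)\Gamma$ for $0\le\Gamma\le1$.

**The first step** is to bound the self-consistent field in the presence of distant large clusters. Let $m(x)$ be the sum of $|W_i|$ over $|x_i-x|\le1$, and set

$$\Omega(t)=e^{\kappa w(\ln t)},\qquad w(s)=\sqrt s+\min(s^2/s_*,\sqrt{ss_*}).$$

The small number $\kappa>0$ and $s_*\ge1$ will be chosen later. For $s\ge1$ we have $w\le2s$, $0<w'\le3$, and $\int_1^\infty w'\,ds/s\le4$. Call the origin $t_0$-regular, where $t_0\ge3$, if

$$\int_{x-r}^{x+r}m^4\le r\tag{8}$$

for all $x$ and all $r\ge r_x=\Omega(t_0+|x|)$, with $m$ extended periodically.

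Put $B(x)=(t_0+|x|)^{2\kappa}\ge r_x$, and let $B_J$ be its maximum on an interval $J$. We claim that regularity implies

$$m^2,\ |\Phi|,\ \rho,\ \int_{x-1}^{x+1}\tau\ \le\ CB(x),\tag{9}$$

$$\Big|\int_Jq\Big|\le C|J|\,\frac{1+\ln B_J}{\ln|J|}\qquad\text{if }|J|\ge\max(2,B_J^4),\tag{10}$$

with constants independent of $\kappa,s_*,t_0$.

The Sobolev inequality gives $\int|v|f^2\le\frac12\int f'^2+C\int(1+m^2)f^2$. With Eq. (8) and the Lieb-Thirring inequality, it follows that $\mathcal E\ge\frac12\hat V(0)L(\bar\rho-\rho_0)^2-C_\mu L$. Comparison with a free Fermi sea then gives $\rho_0/2\le\bar\rho\le2\rho_0$ for large $L$. Also, ${\rm tr}\,f^2h\gamma\le0$ yields

$$\tfrac12\sum_i\|(fu_i)'\|^2+\int\Phi f^2\rho\le C\int\big[f'^2+(1+m^2)f^2\big]\rho .\tag{11}$$

Unroll the ring onto the axis of three-dimensional space. Let $U(x,r)$ be the potential of $q$ at distance $r$ from the axis, normalized by $U(x,1)=\Phi(x)$. It is harmonic off the axis and bounded for $r\ge1$. With the probability kernel $P_r=r^2/[2(x^2+r^2)^{3/2}]$,

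$$-r\partial_rU=2\nu P_r*q,\qquad|\partial_x^2U|\le Cr^{-2}P_r*\rho.\tag{12}$$

We compare $U$ with the harmonic function

$$\Psi(x,r)=\int_1^\infty ds\,\frac{w'(s)}s\Big[2\ln(3e^s)-\int_{-e^s}^{e^s}\frac{dy}{\sqrt{(x-y)^2+r^2}}\Big].$$

For $r\ge1$ the bracket lies between $0$ and $Cs$. It is at least $s$ if $|x|\ge e^s$, and at most $2\ln3r$ if $|x|\le e^s/2$. Hence $\Psi\to\infty$ at infinity. With $\lambda(x)=1+\ln r_x$, we have

$$\lambda(x)-C\lambda(0)\le\kappa\Psi\le C\lambda(x)+C\kappa\ln r,\qquad r|\nabla\Psi|\le C.\tag{13}$$

The minimum of $U+C_1\kappa\Psi$ on the region $r\ge r_x$ is attained at a boundary point $(x_0,r)$. The radial derivative there is nonnegative, so $P_r*\rho(x_0)\le2\bar\rho$ if $C_1\kappa$ is small. By Eq. (12), $U(\cdot,r)\le U(x_0,r)+C$ on one of the two intervals of length $r$ adjacent to $x_0$. On that interval the means of $m$ and of $P_{r'}*\rho$, $r'\le r$, are bounded. It therefore contains a point $y$ with

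$$m(y)\le C,\qquad P_1*\rho(y)\le C,\qquad\Phi(y)\le U(x_0,r)+C\lambda(x_0).$$

Suppose $\Phi(y)$ were very negative. Since $|\Phi''|\le C$ near $y$, we would have $-3E\le\Phi\le-E$, with $E$ large, on a nearby interval of length $1/2$. This contains a subinterval $I$ of length $c$ with $\int_I\rho\le1/16$. Smoothly cutting off a solution of $u''=vu$ gives a normalized $u$, supported in $I$, with $\|(h-\Phi)u\|\le C$. Then

$$-E+C\ge\langle u,hu\rangle\ge-\|\gamma u\|\,\|hu\|\ge-(3E+C)/4,$$

which bounds $E$. Thus $U(x_0,r)\ge-C\lambda(x_0)$, with a constant independent of $C_1$. Taking $C_1$ equal to that constant, Eq. (13) gives $U\ge-C\lambda-C\kappa\ln r$ throughout the region. As $q\ge-\bar\rho$, also $\Phi\ge-C\lambda$.

Next put $b=\sqrt\lambda+e^{-|\cdot|/2}*m$, and let $N_*$ be the maximum over the ring of $b(y)^{-1}\int_{y-1}^{y+1}\rho$. Equation (11) with $f=e^{-|x-y|}$ gives $\sum_i\|fu_i\|_{H^1}^2\le CN_*b(y)^3$. The Lieb-Thirring inequality then gives $N_*^3\le CN_*$. So a unit interval holds at most $Cb$ electrons, and $\rho$ and the local kinetic energy are at most $Cb^3\le Cr_x^{3/4}$. The same argument applies to the spectral projection $1(h\le1)$.

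The maximum of $U-C_2\kappa\Psi$ is attained at a boundary point $(x_1,r)$, where $P_r*\rho\ge\bar\rho/2$ for small $C_2\kappa$. Write $\lambda=\lambda(x_1)$ and $E=U(x_1,r)$. By Eq. (8) and the density bound, the mean of $(1+m^2)\rho$ over $|x-x_1|\le r'$ is at most $C[\lambda+\ln(r'/r)]^{1/2}$ for $r'\ge r$. Points beyond the distance $r_1=H\lambda^{1/4}r$ thus contribute less than $\bar\rho/4$ to $P_r*\rho(x_1)$, if $H$ is a large constant.

The boundary has slope at most one, so maximality gives $|\partial_xU|\le C\sqrt\lambda/r$ at $(x_1,r)$. Equation (12) then gives $\Phi\ge E-C_H\lambda$ within distance $2r_1$. If $E>2C_H\lambda$, Eq. (11) bounds the mean of $\rho$ over $|x-x_1|\le r'$ by $C_H\sqrt\lambda/E$, for $r\le r'\le r_1$. For $E>C_2\lambda$ with $C_2$ large, this contradicts $P_r*\rho\ge\bar\rho/2$. Using Eq. (13) again, we conclude that

$$|U(x,r)|\le C\lambda(x)+C\kappa\ln r\qquad(r\ge r_x).\tag{14}$$

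Integrating Eq. (12) inward from $r_x$ gives $\Phi\le C\lambda r_x^{3/4}$, which completes Eq. (9). Integrating it over $x\in J$ and $|J|^{1/4}\le r\le|J|^{1/2}$ gives Eq. (10), because $\int_JP_r*q=\int_Jq+O(B_Jr^{1+2\kappa})$.

**The second step** estimates the cost of cutting off an orbital. Fix a smooth even function $0\le\chi\le1$, equal to one on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $s\ge2$ put

$$\chi_{s,a}(x)=\chi\Big(\frac{x-a}s\Big),\qquad\eta_s=\frac{\ln s}s,\qquad p_s(a)=\int\Big\langle\frac{x-a}s\Big\rangle^{-3/2}u(x)^2dx .$$

Below, $B$ means its maximum on the interval concerned. Test $hu$ against a cutoff squared times $u$, and use $|Xu|^2\le\rho\,(V^2*u^2)$. This gives

$$\int_{|x-a|\le1}u'^2\le C\int_{|x-a|\le2}|hu|^2+CB\int\langle x-a\rangle^{-2}u^2.\tag{15}$$

For the exchange we decompose $V$ into arcs $I=[y,y+r]$, as in Ref. [13]:

$$X=V(L/2)\gamma+\int_0^{L/2}dr\,V''(r)\int dy\;1_I\gamma1_I .\tag{16}$$

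The norm of $[1_I\gamma1_I,\chi_{s,a}]$ is at most the oscillation of $\chi_{s,a}$ on $I$. Arcs of length $r$ therefore contribute at most $C|V''|\,r\min(r/s,1)(1+r/s)^{3/4}p_s^{1/2}$ to $\|[X,\chi_{s,a}]u\|$. Integrating over $r$, and using Eq. (15) for the kinetic term, we obtain

$$\|[h,\chi_{s,a}]u\|^2\le Cs^{-2}\int_{|x-a|\le2s}|hu|^2+CB\eta_s^2\,p_s(a).\tag{17}$$

Only arcs with $1\le r\le s$ produce the logarithm. The same bound holds for any fixed smooth profile supported in $[-1,1]$.

**The third step** shows that a nearly clean region screens an added charge by stretching. Consider a sequence of systems with 3-regular origin in which

$$R\to\infty,\qquad L\ge10R,\qquad\kappa\ln R\le1,\qquad v_R=\int_{-R}^R|v|\to0 .$$

Then $B\le C$ on $[-5R,5R]$. We write $o(1)$ for errors that vanish along this sequence, uniformly in the trial state.

Let $\theta=\chi_{R,0}$. Let $\pi_\Lambda$ be the periodic Lorentzian with Fourier coefficients $e^{-\Lambda|k|}$, and put $D_\Lambda(a)=D(a,\pi_\Lambda*a)$. Suppose that $\tilde\gamma=\gamma+\delta$ is a real projection and $-Y\le\delta\le Y$, where $Y$ has density $\beta$, ${\rm tr}\,Y\le1$, and ${\rm tr}\,hYh\le1$. For fixed large $\Lambda$ we claim that

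$$\mathcal E(\tilde\gamma)-\mathcal E(\gamma)\ge D_\Lambda(\theta\rho_\delta)-\epsilon_\Lambda D_\Lambda(\theta\beta)-C\,{\rm tr}\,Y\;{\rm tr}\,hYh-o(1),\tag{18}$$

where $\epsilon_\Lambda=C\ln\ln\Lambda/\ln\Lambda$.

To prove this, transport the orbitals of $\tilde\gamma$ unitarily by $x\mapsto x+\xi(x)$, with

$$\bar\rho\,\xi(x)=\theta(x)^2\int_0^x\pi_\Lambda*\rho_\delta .$$

We have $|\xi|\le C$, $|\xi'|\le1/2$, and $|\xi'|+|\xi''|\le C\zeta$, where $\zeta=\theta^2\pi_\Lambda*\beta+R^{-1}\langle x/R\rangle^{-2}$. The function $\zeta$ changes by a bounded factor over unit distances.

Put $\tilde V(z)=V(z)/\ln(2+|z|)$, and let $\tau_Y$ be the kinetic density of $Y$ restricted to $[-R,R]$. By Eq. (15), $\int\tau_Y\le C$, and $\beta\le C$ on $[-2R,2R]$. We show that the transport changes the energy by

$$\mathcal L(\xi)-2\bar\rho D(\rho_\delta,\xi')+\bar\rho^2D(\xi')+O\Big(\int(\beta+\tau_Y+\zeta)\,\tilde V*\zeta\Big)+o(1),\tag{19}$$

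where $\mathcal L$ is the first variation of the kinetic and interaction energies of $\gamma$ itself.

The impurity energy changes by $O(v_R)$. The kinetic energy of an orbital becomes

$$\int(1+\xi')^{-2}\Big|u'-\frac{\xi''u}{2(1+\xi')}\Big|^2 .$$

Apart from $\mathcal L$, this contributes $O(\int(\beta+\tau_Y+\zeta)\zeta)$, which is included in the stated error.

The interaction $V(x-y)$ becomes $V(x-y+\Xi)$, with $\Xi=\xi(x)-\xi(y)$. It multiplies $\tilde\rho(x)\tilde\rho(y)-\tilde\gamma(x,y)^2$, where $\tilde\rho=\bar\rho+q+\rho_\delta$. Expand to second order in $\Xi$. The term $\bar\rho\rho_\delta$ at first order and the term $\bar\rho^2$ at second order give the two $D$ terms in Eq. (19). By Eq. (9), pairs with one point outside $[-2R,2R]$ contribute $O(R^{2\kappa-1})$ to all terms other than $\mathcal L$.

Inside that interval, the other first-order terms carry $\rho_\delta(x)q(y)$, or a factor bounded after symmetrization by $C\beta(x)[\beta(y)+|\gamma(x,y)|]$. The other second-order term carries $[\tilde\rho(x)+\bar\rho][q(y)+\rho_\delta(y)]-\tilde\gamma(x,y)^2$. Each function of $y$ here has integral $O(|z|/\ln(2+|z|))$ between $x$ and $x+z$. For $q$ this is Eq. (10), and the others are bounded and have bounded $L^1$ or $L^2$ norm.

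Now write $\Xi$ as an integral of $\xi'$ and integrate by parts in $y$. At first order, the coefficient of $\xi'(y_1)$ is $O(\beta(x)\tilde V(x-y_1))$. At second order, that of $\xi'(y_1)\xi'(y_2)$ is $O(\tilde V(z)/\langle z\rangle)$, with $z=\max_i|y_i-x|\ge|y_1-y_2|$, and its integral over $x$ is $O(\tilde V(y_1-y_2))$. The Taylor remainder is at most $C\iint\langle x-y\rangle^{-4}\Xi^2\le C\int\zeta^2$. This proves Eq. (19).

Applying the same expansion to $\gamma$ and $\pm t\xi$, minimality gives $t|\mathcal L(\xi)|\le Ct^2+Cv_R$ for $0<t\le1$. Hence $\mathcal L(\xi)=o(1)$. The slowly varying $\theta$ commutes with our convolutions up to $o(1)$. Splitting a charge $a$ into $\theta a$ and $\sqrt{1-\theta^2}\,a$ shows that $D(\theta a)\le D(a)+o(1)$. The two $D$ terms therefore sum to at most $-D_\Lambda(\theta\rho_\delta)+o(1)$.

For the error term, splitting $\tilde V$ at distance $\Lambda$ and using $V*\pi_\Lambda\ge c\pi_\Lambda\ln\Lambda$ gives $\tilde V*\pi_\Lambda\le\epsilon_\Lambda V*\pi_\Lambda$. Since $\langle\cdot\rangle^{-2}*\pi_\Lambda\le C\pi_\Lambda$, Eq. (15) lets us replace $\tau_Y$ by $C\beta$ at the cost $C\,{\rm tr}\,Y\,{\rm tr}\,hYh+o(1)$. The rest is at most $\epsilon_\Lambda D_\Lambda(\theta\beta)+o(1)$, because $D_{2\Lambda}\le D_\Lambda$. The transported state has energy at least $\mathcal E(\gamma)$, so Eq. (18) follows.

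Apply Eq. (18), at one fixed large $\Lambda$, to the addition of an empty orbital or the removal of a filled one. Splitting a general $u$ into these two parts gives

$$D(\theta u^2)\le C\|u\|^2\big[\langle u,|h|u\rangle+\|hu\|^2\big]+o(1)\|u\|^4 .\tag{20}$$

The bound is trivial when $\|hu\|>\|u\|$, so the bracket may also be replaced by $\|u\|\,\|hu\|$.

**The fourth step** establishes a local gap. *There are positive $R_0,\kappa_0,v_0,\Delta_0$ with the following property. Let $\kappa\le\kappa_0$, and suppose that the $R_0$-neighborhood of an interval $J$ consists of 3-regular points and has $\int|v|\le v_0$. Then*

$$\|hu\|\ge\Delta_0\|u\|\quad\text{for all }u\text{ supported in }J.\tag{21}$$

Suppose not. Then there is a sequence of the above kind with $\|hu\|/\|u\|\to0$. Fix a large $\ell$ and put $\eta=\eta_\ell$. Averaging Eq. (17) over $a$ and shifting the origin, we find a normalized $\varphi$, supported in $[-\ell,\ell]$, with $\|h\varphi\|\le C\eta$.

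For a large integer $M$, put $s_i=2^{-i}\ell$, $M<i\le2M$, and

$$A_i=\frac{\int da\,|\chi_{s_i,a}\varphi\rangle\langle\chi_{s_i,a}\varphi|}{s_i\int\chi^2},\qquad A=\frac1M\sum_iA_i,\qquad K=A-\sigma A\sigma .$$

Each $A_i$ has trace one, and $K$ connects only filled with empty orbitals. We estimate its Hartree, one-particle, and exchange energies in turn. We take $\ell$ large depending on $M$, and go far enough along the sequence to absorb the $o(1)$ errors.

Let $S_u(s)=\iint_{|x-y|\le s}u(x)^2u(y)^2$. Division into cells gives $S_u(s')\le C(s'/s)S_u(s)$ for $s'\ge s$. Together with $V\ge c\langle x\rangle^{-1}$, this yields

$$\int_1^{L/2}\frac{S_u(s)}{s^2}ds\le CD(u^2),\qquad \frac1s\int p_s^2+\int u^2p_s\le CS_u(s).\tag{22}$$

Each vector $z=\chi_{s_i,a}\varphi$ has $\|z\|\le1$ and $\|hz\|\le C_M\eta$, and so does $\sigma z$. Moreover, $\sigma z$ has weight $o(1)$ outside $[-R/4,R/4]$. To see this, put $z_\Delta=1(|h|\le\Delta)z$. Since $\|z_\Delta\|^2\le\|1_{[-\ell,\ell]}z_\Delta\|$, Eq. (20) gives $\|z_\Delta\|^8\le C\ell\Delta+o(1)$. Thus $\sigma z$ is approximated arbitrarily well by $f(h)z$, with $f$ a fixed continuous function of compact support. By Eq. (17), $[f(h),\chi_{R/4,0}]\to0$ for resolvents, and hence for such $f$ by the Stone-Weierstrass theorem. We may therefore drop $\theta$ for these vectors.

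For $u=z$ or $\sigma z$, Eq. (20) now gives $D(u^2)\le C_M\eta$. Apply it also to $\chi_{s,a}u$ and integrate over $|a|\le R$. Equations (17) and (22) give

$$S_u(1)\le CS_u(s)^{1/2}\|hu\|+C\eta_sS_u(s)+o(1).$$

As $S_u(s)\le CsS_u(1)$, the first term on the right can be replaced by $Cs\|hu\|^2$. Divide by $s\ln s$ and integrate over $2\le s\le\sqrt\ell$. The result is $S_u(1)\le C_M\eta/\ln\ln\ell$.

The Fourier multiplier of $D-D_\Lambda$ lies between $0$ and $C_\Lambda/(1+k^2)$, so $(D-D_\Lambda)(u^2)\le C_\Lambda S_u(1)$. By convexity,

$$D(\rho_A+\rho_{\sigma A\sigma})\le C_M\eta,\qquad(D-D_\Lambda)(\rho_K)\le C_{M,\Lambda}\,\eta/\ln\ln\ell .\tag{23}$$

For the one-particle energy, $D(\varphi^2)\le C\eta$ and Eq. (22) give $S_\varphi(s_i)\le C2^{-i}$. The kernel of $A_i$ is $\varphi(x)\varphi(y)$ times a fixed smooth, compactly supported function of $(x-y)/s_i$. Hence $\|A_i\|_2\le C2^{-i/2}$. Equation (17), applied for each $y$, gives $\|hA_i\|_2\le C\eta2^{i/2}$. Therefore

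$${\rm tr}\,|h|K^2\le4\,{\rm tr}\,|h|A^2\le\frac8{M^2}\sum_{i\le j}\|hA_i\|_2\|A_j\|_2\le\frac{C\eta}M .\tag{24}$$

For the exchange energy, we first bound ${\rm tr}\,|h|A_i$ from both sides. Since $D(z^2)\ge c\eta_{s_i}\|z\|^4$, Eq. (20) shows that it is at least $c\eta_{s_i}$.

For the upper bound, let $\Pi_I$ project onto the vector $1_I\varphi$, with $\Pi_I=0$ if that vector vanishes. For arcs $I=[y,y+r]$ put

$$\Pi_r=\frac1r\int dy\,\Pi_I,\qquad t_i(r)={\rm tr}\,(1-\Pi_r)\sigma A_i\sigma .$$

Write $\langle z,|h|z\rangle=\langle\sigma z,\chi_{s_i,a}h\varphi+[h,\chi_{s_i,a}]\varphi\rangle$ and insert Eq. (16). The operator $1_I[\gamma,\chi_{s_i,a}]1_I$ is real and antisymmetric, with norm at most $Cr/s_i$. Only the part of $1_I\sigma z$ orthogonal to $1_I\varphi$ can therefore contribute. The Cauchy-Schwarz inequality in $y$ and $a$ gives

$$c\eta_{s_i}\le{\rm tr}\,|h|A_i\le C\eta+\frac C{s_i}\Big[1+\int_1^\ell\sqrt{t_i(r)}\,\frac{dr}r\Big].$$

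For large $M$ the term $C\eta$ is negligible. Thus $\int_1^\ell t_i\,dr/r\ge c\ln\ell$, with $c$ independent of $M$.

In contrast, ${\rm tr}(1-\Pi_r)A_i\le C\min(r^2/s_i^2,1)$, since the cutoff varies little on short arcs. Subtracting gives $\int_1^\ell{\rm tr}(\Pi_rK)\,dr/r\ge c\ln\ell$. Only arcs with $|y|\le2\ell$ contribute to $\Pi_r$, so

$$({\rm tr}\,\Pi_rK)^2\le\frac{4\ell}r\iint_{|x-y|\le r}K(x,y)^2 .$$

Integrating with $dr/r$ and using the Cauchy-Schwarz inequality, we obtain

$$\mathcal X(K)\ge c\eta,\tag{25}$$

again with $c$ independent of $M$.

Now take $\delta=\frac12\sin(2tK)+\sigma\sin^2(tK)$. Since $K$ anticommutes with $\sigma$, $\gamma+\delta$ is a real projection. We have ${\rm tr}\,h\delta\le t^2\,{\rm tr}\,|h|K^2$ and $\pm(\delta-tK)\le Ct^2(A+\sigma A\sigma)$. For small $t$, Eq. (18) applies with $Y=2t(A+\sigma A\sigma)$. Combine it with Eqs. (6) and (23)–(25), and divide by $t^2\eta$:

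$$c\le\frac CM+C_M\epsilon_\Lambda+\frac{C_{M,\Lambda}}{\ln\ln\ell}+C_M\eta+\frac{Ct}\eta+o(1).$$

Choosing $M$, then $\Lambda$, then $\ell$, and then $t$ gives a contradiction. This proves Eq. (21).

**The fifth step** extends the gap across the rare regions where Eq. (21) does not apply. Let $\ell_{k+1}=\ell_k^{400}$ and $n_k=\lceil\ell_k^{1/20}\rceil$. We take $v_0\le1/2$, fix $\kappa\le\kappa_0$ small, and then take $\ell_0$ large. From now on constants may depend on $\kappa$.

An integer $j$ is *$k$-admissible* if Eq. (8) holds for all $x$ and all $r\ge\Omega(\max\{\ell_k,|x-j|-3\ell_k\})$. It is then $\ell_k$-regular. It is *0-good* if $\int|v|\le v_0$ within distance $6\ell_0$. It is *$(k+1)$-good* if both of the following hold:

(a) Equation (8) holds for $|x-j|\le4\ell_{k+1}$ and $\Omega(\ell_k)\le r\le\ell_{k+1}$.

(b) Within distance $2\ell_{k+1}$ of $j$ there is no set of $n_k$ integers, more than $12\ell_k$ apart, that all fail to be $k$-good.

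Being $k$-good depends only on the impurities within distance $6\ell_k$. We claim that if $j$ is $k$-good and $k$-admissible, then

$$\|hu\|\ge\ell_k^{-1/20}\|u\|\quad\text{for }u\text{ supported in }[j-\ell_k,j+\ell_k].\tag{26}$$

For $k=0$ this follows from Eq. (21), since all points within $3\ell_0$ of $j$ are 3-regular.

Assume the claim for $k$, and write $\ell=\ell_k$. Let $j$ be $(k+1)$-good and $(k+1)$-admissible. All integers within $2\ell_{k+1}$ of $j$ are then $k$-admissible. Taking $j$ as origin and $t_0=\ell_{k+1}$, we have $B\le\ell^{1/100}$ within distance $3\ell_{k+1}$, because $\kappa$ is small.

Let $G$ be the set of points within $\ell/2$ of those among these integers that are $k$-good. Sum Eqs. (17) and (26) over a cover of $G$ with bounded overlap. For $\|u\|\le1$ and $\|hu\|\le1/\ell$ this gives

$$\int_Gu^2\le C\ell^{1/10}B\eta_\ell^2\le\ell^{-1.88}.\tag{27}$$

By (b), the rest of $[j-2\ell_{k+1},j+2\ell_{k+1}]$ is covered by $n_k$ blocks of length $26\ell$.

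Suppose that a normalized $z$ violates Eq. (26) at level $k+1$, so that $\|hz\|<\ell^{-20}$. By Eq. (27), it has weight at least $1/(2n_k)$ on one block. Normalizing either $\gamma z$ or $(1-\gamma)z$, we obtain a filled or empty orbital $u$ with weight at least $1/(8n_k)$ on that block and $\|hu\|\le\ell^{-19}$.

Within distance $Cn_k\ell$ of the block there is an interval $J\subset G$ of length $3\ell$ that meets no block. Let $J'=[y,y+\ell]$ be its middle third. By Eq. (10) and the smallness of $\kappa$, the mean density on each third of $J'$ lies between $\bar\rho/2$ and $3\bar\rho/2$. On $J'$ define

$$n(x)=\frac{\int_y^x\rho}{\int_{J'}\rho},\qquad f=\sin^2\pi n,\qquad\xi=\frac{\pi\ell\sin2\pi n}{\int_{J'}\rho},$$

and set $f=\xi=0$ elsewhere. Then $\xi\rho=\ell f'$, $|\xi|+|\xi'|\le C$, and $\int f\ge c\ell$.

Adding or removing $u$ changes $h$ by $\pm F$. Here $F$ is multiplication by $V*u^2$ minus the operator with kernel $V(x-y)u(x)u(y)$, so that $Fu=0$. With $Z_0=\xi\partial+\xi'/2$, consider the force ${\rm tr}\,F[Z_0,\gamma]$ on the electrons in $J'$.

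Its direct part is $\ell\int f\,V''*u^2$. All charge outside $J$ contributes positively, and the block alone gives at least $c/(n_k^4\ell)\ge c\ell^{-1.2}$. After one integration by parts, the charge inside $J$ contributes $O(B\ell^{-1.88})$. By Eq. (27), the exchange part is bounded by

$$C\int_{J'}|u|\,(\tau+\rho)^{1/2}(V^2*u^2)^{1/2}\le C(B\ell)^{1/2}\ell^{-1.88}.$$

Both errors are much smaller than $\ell^{-1.2}$.

Because the impurities are singular, we replace $Z_0$ by the operator $Z$ obtained by convolving on both sides with an even smooth probability kernel of width $\ell^{-3}$. Matrix elements change by at most $C\ell^{-3}$ times the product of the $H^1(J)$ norms. The sums of the squared $H^1(J)$ norms of the $u_i$ and of the $Fu_i$ are $O(B\ell)$. Hence

$${\rm tr}\,F[Z,\gamma]\ge c\ell^{-1.2}.\tag{28}$$

The operator $Z$ is real, antisymmetric, and acts within $J$. Its norm is at most $C\ell^3$ on $L^2$, and $C\ell^6$ from $L^2$ to $H^1$. Rotate $\tilde\gamma=\gamma\pm|u\rangle\langle u|$ by $e^{tZ}$, and expand the energy about $\tilde\gamma$ as in Eq. (6). Since $[h,\gamma]=0$ and $Fu=0$, the coefficient of $t$ is

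$$\mathcal F=\pm{\rm tr}\,F[Z,\gamma]+O(\ell^3\|hu\|).$$

By Eq. (9), the remainder of the local one-particle terms is $O(B^2\ell^{13}t^2)$. The exchange operator $\tilde X$ of $\tilde\gamma$ gives a smaller remainder, since $\|1_J\tilde X\|_2^2\le CB\ell$. The quadratic Hartree term is $O(B^2\ell^8t^2)$, and the quadratic exchange term is nonpositive. Minimality of $\gamma$ thus requires

$$0\le\|hu\|+t\mathcal F+\ell^{14}t^2\quad\text{for all }t.$$

With Eq. (28) this gives $\|hu\|\ge\ell^{-17}$, a contradiction. This proves Eq. (26).

It remains to count levels. Given a small $\varepsilon$, let $k_*$ be the largest index with $\ell_*=\ell_{k_*}\le1/\varepsilon$, and set $s_*=\ln\ell_*$. For small $w_*$ the mean of $m^4$ is small. Cut off the impurity strength in each unit cell at $r^{1/10}$ and apply Hoeffding's inequality. This shows that, for $r\le L$, Eq. (8) fails somewhere in a given unit interval, at some radius $\ge r$, with probability at most $C\exp(-cr^{1/10})$.

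By independence, the probability $Q_k$ of not being $k$-good obeys

$$Q_0\le12\ell_0w_*/v_0,\qquad Q_{k+1}\le(5\ell_{k+1}Q_k)^{n_k}+C\ell_{k+1}e^{-c\,\Omega(\ell_k)^{1/10}}.\tag{29}$$

Choose $w_*$ so small that $Q_0\le\ell_0^{-401}$. Since $\Omega(t)\ge e^{\kappa\sqrt{\ln t}}$, induction gives $Q_k\le\ell_k^{-401}$ for all $k$, uniformly in $s_*$. At the last step $\Omega(\ell_{k_*-1})\ge\ell_*^{\,c}$, so $Q_{k_*}\le\exp(-\ell_*^{\,c})$.

For $t\ge\ell_*$ we have $\Omega(t)\ge e^{\kappa\sqrt{s_*\ln t}}$. The probability of not being $k$-admissible is therefore at most $\ell_k^{-1}\exp(-\ell_*^{\,c})$ when $\ell_*\le\ell_k\le L$.

Now let $G$ be the $\ell_*/2$-neighborhood of all integers that are both $k_*$-good and $k_*$-admissible. As in Eq. (27), every normalized eigenfunction with eigenvalue in $[-\varepsilon,\varepsilon]$ has at least half its weight outside $G$. The number of such levels is at most

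$$2\,{\rm tr}\,[1_{G^c}\,1(h\le1)].$$

By the first step, the unit cell at $j$ contributes at most $C\ell_k^{2\kappa}$, where $k\ge k_*$ is the first index for which $j$ is admissible. If there is no such index with $\ell_k\le L$, we use instead $\Phi\ge-C_\mu\ln L$, which bounds the level count by a polynomial in $L$ and $\sum_i|W_i|$. That event has probability smaller than any power of $L$, so it drops out of the limit.

Averaging and using $\ell_{k+1}^{2\kappa}\le\ell_k^{1/100}$ gives $\mathcal N(\varepsilon)\le C\exp(-\ell_*^{\,c})$. Since $\ell_*>\varepsilon^{-1/400}$, this proves Eq. (7).

The parameters of Ref. [3] correspond to $\rho_0=1$, $n_I=5$, and uniformly distributed strengths. Equation (7) applies to them for every disorder strength below a positive threshold. Our argument does not evaluate that threshold, so it does not decide whether the particular strengths simulated there lie below it. Equation (3) can also remain a good fit over a finite energy range.

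We have not optimized $\vartheta$ or proved a lower bound on $\mathcal N$. The result concerns global HF minima with real orbitals at fixed $\mu$. It makes no claim about metastable solutions, or about the exact many-body DOS addressed in Refs. [4,5].

In summary, we have proved that the HF density of states of a weakly disordered spin-polarized Coulomb wire, integrated over a window about the Fermi energy, is bounded by a stretched exponential. This holds at every density and interaction strength, in the thermodynamic limit, with all rare impurity configurations included. In this regime the HF Coulomb gap is deeper than any power law, and deeper than the form (2) that had been expected to replace the power law.

---

[1] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975); M. E. Raikh and A. L. Efros, JETP Lett. **45**, 280 (1987); T. Vojta and W. John, J. Phys. Condens. Matter **5**, 57 (1993).

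[2] H. J. Schulz, Phys. Rev. Lett. **71**, 1864 (1993).

[3] G. S. Jeon, M. Y. Choi, and S.-R. E. Yang, Phys. Rev. B **54**, R8341 (1996).

[4] H. C. Lee, Phys. Rev. B **66**, 052202 (2002).

[5] A. Dutta, L. Fritz, and D. Sen, arXiv:cond-mat/0306127.

[6] V. Bach, E. H. Lieb, M. Loss, and J. P. Solovej, Phys. Rev. Lett. **72**, 2981 (1994).

[7] R. Ducatez, arXiv:1602.02896; R. Matos and J. Schenker, arXiv:1906.10800.

[8] A. L. Efros, J. Phys. C **9**, 2021 (1976); S. D. Baranovskii, B. I. Shklovskii, and A. L. Efros, Sov. Phys. JETP **51**, 199 (1980).

[9] H. Shinaoka and M. Imada, arXiv:0811.2492; arXiv:0905.3248.

[10] A. W. Overhauser, Phys. Rev. Lett. **4**, 462 (1960); Phys. Rev. **128**, 1437 (1962). For rigorous energy bounds in two and three dimensions, see D. Gontier, C. Hainzl, and M. Lewin, arXiv:1811.12461.

[11] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).

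[12] E. H. Lieb and W. E. Thirring, in *Studies in Mathematical Physics* (Princeton University Press, 1976), p. 269.

[13] C. Hainzl and R. Seiringer, Lett. Math. Phys. **61**, 75 (2002), extending a formula of Fefferman and de la Llave.
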